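\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\de}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nn}{\boldsymbol{n}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[The Stefan problem with Navier--Stokes convection]
{Weak--strong uniqueness and stability for the Stefan problem with Navier--Stokes convection}
\author{Claude}
\date{Autonomous unpublished manuscript}

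\begin{document}

\begin{abstract}
The two-phase Stefan problem is considered in two and three dimensions, with a solid at rest and a liquid governed by the Navier--Stokes equations. We prove that a weak solution satisfying the energy inequality coincides with the classical solution issued from the same data, for as long as the latter exists. Under the strong energy inequality we obtain Lipschitz stability of the temperature and of the interface in the uniform norm. The same estimate shows that the enthalpy--porosity approximation converges at first order in the penalization length. The proofs combine the convexity of the differential inclusion for the enthalpy, De Giorgi iterations, and a duality estimate for the velocity. No smallness of the classical solution is required.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent The melting and freezing of a pure substance are driven by the conduction of heat and by the buoyant motion of the melt. In the standard model the two phases have the same density and the solid is at rest. The model consists of the heat equations
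\begin{equation}\label{eq:i1}
c_\pm(\de_t\theta+u\cdot\nabla\theta)=\Delta\theta\qquad\text{in }\{\pm\theta>0\},
\end{equation}
the Stefan condition
\begin{equation}\label{eq:i2}
L\,V_\Gamma=|\nabla\theta^+|-|\nabla\theta^-|\qquad\text{on }\Gamma=\{\theta=0\},
\end{equation}
and the equations of motion
\begin{equation}\label{eq:i3}
\begin{aligned}
&\de_tu+(u\cdot\nabla)u-\nu\Delta u+\nabla p=f(\theta),\quad \dive u=0&&\text{in }\{\theta>0\},\\
&u=0&&\text{in }\{\theta<0\},
\end{aligned}
\end{equation}
with no slip on $\Gamma$. The notation is as follows:
\begin{itemize}
\item $\theta$ is the temperature, measured from the melting point and multiplied by the conductivity of the phase, and $\theta^\pm=\max\{\pm\theta,0\}$;
\item $u$ is the velocity, $p$ the pressure, and $f(\theta)$ the buoyancy force;
\item $V_\Gamma$ is the normal speed at which the liquid advances;
\item $c_\pm>0$ are the inverse thermal diffusivities, $L>0$ is the latent heat, and $\nu>0$ is the viscosity.
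\end{itemize}

Two theories of \eqref{eq:i1}--\eqref{eq:i3} have been developed since the 1980s. Classical solutions were constructed locally in time by Bazali\u{\i} and Degtyarev \cite{BD}; see also \cite{KT}. Weak solutions were introduced by Cannon, DiBenedetto and Knightly, for the steady problem \cite{CDK1} and for the evolution problem in the plane \cite{CDK2}. Their study was continued in \cite{DF,DO,OL}, and regularized or constrained versions of the system are treated in \cite{FK,GKN}.

Without convection, weak solutions are unique, so the two theories agree; see \cite{PV} for recent results on the stability of the free boundary in that case. With convection, Barbu, Ciotir and Danaila \cite{BCD} studied well-posedness for a prescribed velocity, and for a coupled system with a smoothed enthalpy. For \eqref{eq:i1}--\eqref{eq:i3} itself we know of no uniqueness theorem for weak solutions, even in two dimensions, for smooth data, and for a short time. We prove such a theorem here. It is the counterpart for this free boundary problem of the weak--strong uniqueness theorem for the Navier--Stokes equations \cite{Se}.

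\subsection{The enthalpy--porosity approximation}
In computations the interface is usually not tracked. In the method of \cite{VP,BVR}, the momentum equation is solved in the whole container, in the form
\begin{equation}\label{eq:pen}
\de_tu+(u\cdot\nabla)u-\nu\Delta u+\nabla p+Au=f(\theta),\qquad
A=\frac{1}{\eta^2}\,\frac{b(1-\chi)^2}{\chi^3+b}.
\end{equation}
Here $\chi\in[0,1]$ is the liquid fraction, $b>0$ is fixed, and $\eta$ is small. For a prescribed obstacle, error estimates for such penalizations are proved in \cite{ABF,CF}, and the flow penetrates the obstacle over a distance of order $\eta$. For melting solids, formal expansions for related diffuse interface models are given in \cite{HCFBV}. We are not aware of a rigorous error estimate for \eqref{eq:pen} when the solid is determined by the solution.

Our results cover both problems. Let $(U,\Theta)$ be a smooth solution of \eqref{eq:i1}--\eqref{eq:i3} on $[0,T]$, with a nondegenerate interface that does not meet the walls. Theorem~\ref{thm:uniq} shows that it is the only weak solution with its data. Theorem~\ref{thm:lip} shows that
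\[
\|\theta-\Theta\|_{L^\infty}+\|u-U\|_{L^2(0,T;L^3)}
\le C\big(\eta+\|\theta_0-\Theta(0)\|_{L^\infty}+\|u_0-U(0)\|_{L^2}\big)
\]
whenever the right-hand side is small. This holds for solutions of the penalized problem ($\eta>0$) and of the sharp problem ($\eta=0$) that satisfy the strong energy inequality.

\subsection{Monotonicity and level sets}
In the weak--strong uniqueness theorems for rigid bodies \cite{CNM} and for two-phase flows \cite{FH}, the interface is carried by the fluid. Here it is a level set of the temperature, and two difficulties arise. First, a piece of solid of very small volume can exert a large drag, so the temperatures have to be compared in $L^\infty$, although the drift is only of finite energy. Second, if two no-slip boundaries are a distance $\delta$ apart, the relative energy inequality has an error of order $\delta$ and not $\delta^2$. It therefore cannot be closed by the Gronwall lemma.

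For the first difficulty we adapt the treatment of vapor saturation in the atmosphere by Coti Zelati, Huang, Kukavica, Temam and Ziane \cite{CHKTZ}, which builds on \cite{CFTT}. There the phase switch is written as the subdifferential of a convex function. The latent heat is absorbed into an energy variable, and the difference of two selections of the Heaviside graph is discarded by monotonicity instead of being estimated. Uniform bounds are obtained separately, by a De Giorgi iteration in which transport cancels and a rough velocity appears only as a source. We run these two arguments together, on the difference of two solutions. This gives a level set inequality in which the latent heat has a good sign and the only source is $u-U$.

For the second difficulty we use duality, in the manner of Aubin and Nitsche, to improve the velocity error from $\delta^{1/2}$ in the energy norm to $\delta$ in $L^2(0,T;L^3)$. In three dimensions this space just fails to give a bounded temperature. We show that only a factor $|\log\delta|^{1/2}$ is lost, which permits an argument of Yudovich type \cite{Yu}. The strong energy inequality removes the loss.

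\subsection{Structure of the article}
Section~\ref{sec:set} defines weak and classical solutions. The level set inequality is derived in Section~\ref{sec:rel} and iterated in Section~\ref{sec:dg}. Section~\ref{sec:vel} contains the estimates on the velocity. Uniqueness is proved in Section~\ref{sec:uniq}, and Lipschitz stability in Section~\ref{sec:lip}. Appendix~\ref{sec:app} adapts a result of \cite{GS} on the Stokes system to moving domains.

\section{Mathematical setting}\label{sec:set}

\noindent We first write the problem as a differential inclusion, and then specify the two classes of solutions to be compared.

\subsection{The basic model}
Let $\Omega\subset\R^N$, $N\in\{2,3\}$, be a smooth bounded domain. We set $Q_\tau=\Omega\times(0,\tau)$ and $Q=Q_T$, and we assume that $f\colon\R\to\R^N$ is Lipschitz. Let
\[
\gamma(r)=c_+r^+-c_-r^-,\qquad
H(r)=\begin{cases}\{0\},&r<0,\\ [0,1],&r=0,\\ \{1\},&r>0.\end{cases}
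\]
In terms of the enthalpy $e$, equations \eqref{eq:i1}--\eqref{eq:i2} become
\begin{equation}\label{eq:enth}
\de_te+\dive(\gamma(\theta)u)=\Delta\theta,\qquad e=\gamma(\theta)+L\chi,\qquad \chi\in H(\theta).
\end{equation}
The inverse $\beta$ of the graph $\gamma+LH$ is a nondecreasing Lipschitz function, and $\theta=\beta(e)$. On $\de\Omega$ we prescribe $u=0$ and $\theta=\theta_b$, where $\theta_b$ is smooth on $\overline Q$.

\subsection{Function spaces}
We denote by $\|\cdot\|_q$ the norm of $L^q(\Omega)$ and by $(\cdot,\cdot)$ the scalar product of $L^2(\Omega)$. The spaces $\mathbf H$ and $\mathbf V$ are the closures in $L^2$ and $H^1$ of the divergence-free fields in $C_c^\infty(\Omega)$. Functions in $H^1_0(\Omega)$ are extended by zero to $\R^N$. In both dimensions they satisfy
\begin{equation}\label{eq:sob}
\|\varphi\|_6\le C\|\nabla\varphi\|_2,\qquad \|\varphi\|_3^2\le C\|\varphi\|_2\|\nabla\varphi\|_2 .
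\end{equation}
In particular, $L^\infty(0,T;L^2)\cap L^2(0,T;H^1_0)$ is embedded in $L^4(0,T;L^3)$ and in $L^{16/3}(0,T;L^{8/3})$.

\subsection{Weak solutions}
The following definition covers the sharp and the penalized problems.

\begin{definition}\label{def:weak}
Let $\eta\ge0$, $u_0\in\mathbf H$, $\theta_0\in L^\infty(\Omega)$, and let $\chi_0\in H(\theta_0)$ be measurable. A triplet $(u,\theta,\chi)$ is a \emph{weak solution with parameter $\eta$} if
\[
u\in L^\infty(0,T;\mathbf H)\cap L^2(0,T;\mathbf V),\quad
\theta,\chi\in L^\infty(Q),\quad \theta-\theta_b\in L^2(0,T;H^1_0),
\]
and the following conditions hold.
\begin{enumerate}
\item[(i)] The inclusion in \eqref{eq:enth} holds a.e., the equation in \eqref{eq:enth} holds in $L^2(0,T;H^{-1})$, and $e(0)=e_0:=\gamma(\theta_0)+L\chi_0$.
\item[(ii)] Let $\varphi\in C_c^\infty(\Omega\times[0,T))$ be divergence-free, and suppose that the essential infimum of $\theta$ on some neighborhood of the support of $\varphi$ is larger than $\eta$. Then
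\begin{equation}\label{eq:mom}
\int_Q\big(u\cdot\de_t\varphi+u\otimes u:\nabla\varphi-\nu\nabla u:\nabla\varphi+f(\theta)\cdot\varphi\big)+(u_0,\varphi(0))=0 .
\end{equation}
\item[(iii)] For $s=0$, with $u(0)=u_0$, and for a.e.\ $t>s$,
\begin{equation}\label{eq:en}
\frac12\|u(t)\|_2^2+\int_s^t\Big(\nu\|\nabla u\|_2^2+\frac1{\eta^2}\int_{\{\theta<-\eta\}}|u|^2\Big)
\le\frac12\|u(s)\|_2^2+\int_s^t(f(\theta),u).
\end{equation}
If $\eta=0$, the term with $\eta^{-2}$ is omitted and $u=0$ a.e.\ on $\{\theta<0\}$.
\end{enumerate}
The solution satisfies the \emph{strong energy inequality} if \eqref{eq:en} also holds for a.e.\ $s\in(0,T)$ and a.e.\ $t>s$.
\end{definition}

\begin{remark}
For $\eta=0$ this is a formulation of the type introduced in \cite{CDK1,CDK2}, supplemented by the energy inequality. The temperature need not be continuous. The set $\{\theta=0\}$ may have positive measure, and neither a momentum equation nor a constraint is imposed on it. The construction of weak solutions is not our subject: the results below apply to every such solution, however it is obtained.
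\end{remark}

\subsection{Classical solutions}

\begin{definition}\label{def:cl}
A \emph{classical solution} on $[0,T]$ is a triplet $(U,P,\Theta)$ with the following properties.
\begin{enumerate}
\item[(i)] There are $d,a_+,a_-\in C^\infty(\overline Q)$, with $a_\pm>0$, such that $\Theta=a_+d^+-a_-d^-$. For every $t\in[0,T]$, the set $\Gamma(t)=\{d(\cdot,t)=0\}$ is nonempty and disjoint from $\de\Omega$, and $\nabla d\ne0$ on it.
\item[(ii)] Let $D(t)=\{x\in\Omega:d(x,t)>0\}$. The functions $U$ and $P$ are smooth on the closure of $\{d>0\}$, and $U$ vanishes on $\de D(t)$ and outside $D(t)$.
\item[(iii)] Equations \eqref{eq:i1}--\eqref{eq:i3} hold pointwise, and $\Theta=\theta_b$ on $\de\Omega$.
\end{enumerate}
\end{definition}

Condition (i) says that the interface is smooth, and that $\Theta$ is smooth up to the interface in each phase with nonvanishing one-sided gradients. Only finitely many derivatives will be used. The field $U$ is Lipschitz, and the Stefan condition reads
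\begin{equation}\label{eq:S}
S:=L\,\de_td-(a_+-a_-)|\nabla d|^2=0\qquad\text{on }\Gamma(t).
\end{equation}
By compactness,
\begin{equation}\label{eq:dist}
|d(x,t)|\ge c\,\dist(x,\Gamma(t))\qquad\text{on }\overline Q .
\end{equation}

From now on we fix a classical solution. We consider a weak solution with parameter $\eta$, with the same $f$ and $\theta_b$, and a number $\eps>0$ such that
\begin{equation}\label{eq:eps}
\eta+\|\theta_0-\Theta(0)\|_\infty+\|u_0-U(0)\|_2\le\eps .
\end{equation}
We write $w=u-U$. The letters $C$ and $c$ denote positive constants that depend only on the classical solution and on $\Omega,T,c_\pm,L,\nu,f$.

\section{The relative enthalpy}\label{sec:rel}

\noindent We measure the distance between $\theta$ and $\Theta$ by the amount by which the classical profile has to be shifted in order to reach $\theta$.

\subsection{A family of barriers}
For $k\in\R$ let
\[
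\Theta_k=a_+(d+k)^+-a_-(d+k)^-,\qquad
R_k=\de_t\gamma(\Theta_k)+U\cdot\nabla\gamma(\Theta_k)-\Delta\Theta_k .
\]
Here and below, derivatives of $\Theta_k$ are taken pointwise, off the set $\{d+k=0\}$.

\begin{lemma}\label{lem:bar}
The functions $d,a_\pm$ in Definition~\ref{def:cl} can be chosen so that
\begin{equation}\label{eq:bar}
kR_k\ge0\quad\text{for all }k\in\R,\qquad\text{and}\qquad d\,S\le0\quad\text{on }\overline Q .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal L_\pm=c_\pm(\de_t+U\cdot\nabla)-\Delta$ and $r_\pm=\mathcal L_\pm(a_\pm d)$. The function $r_\pm$ is Lipschitz and vanishes on $\{\pm d\ge0\}$. By \eqref{eq:S} and \eqref{eq:dist}, we have $|r_\pm|\le Cd^\mp$ and $|S|\le C|d|$.

Replace $(d,a_\pm)$ by $(\e^{-\kappa t}d,\e^{\kappa t}a_\pm)$, which leaves $\Theta$ unchanged. In terms of the old functions, the new $S$ is $\e^{-\kappa t}(S-\kappa Ld)$, and the new $R_k$ is
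\[
r_\pm+k\e^{\kappa t}\big(\kappa c_\pm a_\pm+\mathcal L_\pm a_\pm\big)\qquad\text{on }\{\pm(d+k\e^{\kappa t})>0\}.
\]
On this set $d^\mp\le|k|\e^{\kappa t}$. Hence \eqref{eq:bar} holds if $\kappa$ is large.
\end{proof}

We keep this choice. The inverse of the increasing map $k\mapsto\Theta_k(x,t)$ is
\[
Z(x,t,r)=\frac{r^+}{a_+}-\frac{r^-}{a_-}-d,
\]
and we define $z=Z(\cdot,\cdot,\theta)$. Then $z\in L^\infty(Q)\cap L^2(0,T;H^1_0)$ and
\begin{equation}\label{eq:z}
\theta=a(d+z),\quad\text{where } a=\chi a_++(1-\chi)a_-,\qquad c|z|\le|\theta-\Theta|\le C|z| .
\end{equation}
We also set
\begin{equation}\label{eq:k0}
k_0=\|Z(\cdot,0,\theta_0)\|_\infty\le C\eps,\qquad z_k=(|z|-k)^+,\qquad m_k(t)=|\{|z(\cdot,t)|>k\}| .
\end{equation}

\subsection{A chain rule}
The next lemma is a standard consequence of convexity, cf.\ \cite{AL,Ca}.

\begin{lemma}\label{lem:chain}
Let $\Phi(x,t,\xi)$ be convex in $\xi$, with $\Phi,\de_t\Phi,\de_\xi\Phi$ continuous on $\overline Q\times\R$. Assume that $\de_\xi\Phi(\cdot,\cdot,e)\in L^2(0,T;H^1_0)$. Then, for a.e.\ $t$,
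\[
\int_\Omega\Phi(x,t,e(t))\le\int_\Omega\Phi(x,0,e_0)
+\int_0^t\Big(\langle\de_te,\de_\xi\Phi(\cdot,\cdot,e)\rangle+\int_\Omega(\de_t\Phi)(\cdot,\cdot,e)\Big).
\]
\end{lemma}

\begin{proof}
Set $e(s)=e_0$ for $s<0$, and omit $x$ from the notation. By convexity,
\[
\Phi(s,e(s))-\Phi(s,e(s-h))\le\de_\xi\Phi(s,e(s))\,\big(e(s)-e(s-h)\big).
\]
Divide by $h$ and integrate over $Q_t$. The left-hand side becomes
\[
\frac1h\int_{t-h}^t\!\int_\Omega\Phi(s,e(s))-\frac1h\int_0^h\!\int_\Omega\Phi(s,e_0)
-\int_0^{t-h}\!\!\int_\Omega\frac{\Phi(s+h,e(s))-\Phi(s,e(s))}h .
\]
The difference quotients of $e$ converge to $\de_te$ in $L^2(0,T;H^{-1})$. We conclude by letting $h\to0$ at a Lebesgue point $t$.
\end{proof}

\subsection{The level set inequality}
Fix $d_0\in(0,1]$ so small that, for every $t$, the set $\{|d(\cdot,t)|\le d_0\}$ lies in $\Omega$ and $\nabla d$ does not vanish on it.

\begin{proposition}\label{prop:level}
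Let $\tau\in(0,T]$ and $M=1+\|z\|_{L^\infty(Q_\tau)}$. For every $k\ge k_0$ there is a bounded function $\Psi_k(t)\ge c\|z_k(t)\|_2^2$ such that, for every $\mu\ge0$ and a.e.\ $t\in(0,\tau)$,
\begin{equation}\label{eq:level}
\Psi_k(t)+c\int_0^t\e^{-\mu(t-s)}\|\nabla z_k\|_2^2\dd s
\le\int_0^t\e^{-\mu(t-s)}\big(\mu\Psi_k+CM^2\|w\|_3^2\,m_k\big)\dd s .
\end{equation}
If $\|z\|_{L^\infty(Q_\tau)}\le d_0$, then also
\begin{equation}\label{eq:Psiup}
\Psi_k\le C\|z_k\|_2\|\nabla z_k\|_2\qquad\text{a.e.\ in }(0,\tau).
\end{equation}
\end{proposition}

\begin{proof}
Equation \eqref{eq:enth} and the inequalities \eqref{eq:bar} keep their form when $(\theta,\chi,d,a_\pm,c_\pm)$ is replaced by $(-\theta,1-\chi,-d,a_\mp,c_\mp)$, and this substitution changes $z$ into $-z$. It is therefore enough to treat $(z-k)^+$ and to add the two results. In this proof $z_k$ stands for $(z-k)^+$.

Let $g\in C^1(\R)$ be nondecreasing and zero on $(-\infty,k]$, and define
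\[
\Phi(x,t,\xi)=\int_{-\infty}^\xi g\big(Z(x,t,\beta(\xi'))\big)\dd\xi' .
\]
This function is convex in $\xi$. It satisfies $\de_\xi\Phi(\cdot,\cdot,e)=g(z)$, and $\Phi(\cdot,0,e_0)=0$ because $k\ge k_0$. On the latent range $\xi'\in[0,L]$ we have $Z=-d$. Elsewhere we substitute $\beta(\xi')=\Theta_l$. This gives
\begin{align}
\Phi(\cdot,\cdot,e)&=\int_0^zg(l)\,\de_l\gamma(\Theta_l)\dd l+L\chi\,g(-d),\label{eq:Phi}\\
(\de_t\Phi)(\cdot,\cdot,e)&=-\int_0^zg'(l)\,\de_t\gamma(\Theta_l)\dd l-L\chi\,g'(-d)\,\de_td.\label{eq:Phit}
\end{align}
In \eqref{eq:Phit} we used that $\de_tZ=-\de_t\Theta_l/\de_l\Theta_l$ at $r=\Theta_l$. We now compute the two terms in
\[
\langle\de_te,g(z)\rangle=(\gamma(\theta)u,\nabla g(z))-(\nabla\theta,\nabla g(z)).
\]

For the convection term, note that $\int_0^zg'(l)\gamma(\Theta_l)\dd l$ belongs to $H^1_0$ and has gradient
\[
\gamma(\theta)\nabla g(z)+\int_0^zg'(l)\nabla\gamma(\Theta_l)\dd l .
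\]
Since $\dive u=0$, it follows that
\begin{equation}\label{eq:conv}
(\gamma(\theta)u,\nabla g(z))=-\int_\Omega\int_0^zg'(l)\,u\cdot\nabla\gamma(\Theta_l)\dd l .
\end{equation}

For the diffusion term, let $\Theta_l^{[\pm]}=a_\pm(d+l)$, $z^\flat=\min\{z,-d\}$ and $z^\sharp=\max\{z,-d\}$. Consider the vector field
\[
B=\int_0^zg'(l)\nabla\Theta_l\dd l
=\int_{-\infty}^{z^\flat}g'(l)\nabla\Theta^{[-]}_l\dd l+\int_{-d}^{z^\sharp}g'(l)\nabla\Theta^{[+]}_l\dd l ,
\]
which belongs to $H^1_0$. The usual chain rule applies to the last expression, and gives
\begin{align*}
\dive B={}&\int_0^zg'(l)\Delta\Theta_l\dd l+a_+g'(-d)|\nabla d|^2\\
&+g'(z^\flat)\,\nabla\Theta_l^{[-]}\big|_{l=z^\flat}\cdot\nabla z^\flat
+g'(z^\sharp)\,\nabla\Theta_l^{[+]}\big|_{l=z^\sharp}\cdot\nabla z^\sharp .
\end{align*}
We have $\nabla\Theta_l^{[\pm]}=a_\pm\nabla d$ at $l=-d$. On $\{\pm\theta>0\}$ we have $\nabla\Theta^{[\pm]}_l|_{l=z}=\nabla\theta-a_\pm\nabla z$. On $\{\theta=0\}$ we have $z=-d$, and a.e.\ $\nabla\theta=0$ and $\nabla z^\flat=\nabla z^\sharp=\nabla z=-\nabla d$. On each of these three sets we thus find
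\begin{equation}\label{eq:divB}
\dive B=\int_0^zg'(l)\Delta\Theta_l\dd l+\nabla\theta\cdot\nabla g(z)-a\,g'(z)|\nabla z|^2+\chi(a_+-a_-)g'(-d)|\nabla d|^2 ,
\end{equation}
with $a$ as in \eqref{eq:z}. The integral of \eqref{eq:divB} over $\Omega$ vanishes. Together with \eqref{eq:Phit} and \eqref{eq:conv}, this yields
\begin{align*}
\langle\de_te,g(z)\rangle+\int_\Omega(\de_t\Phi)(\cdot,\cdot,e)
={}&-\int_\Omega a\,g'(z)|\nabla z|^2-\int_\Omega\chi\,g'(-d)\,S\\
&-\int_\Omega\int_0^zg'(l)\big(R_l+w\cdot\nabla\gamma(\Theta_l)\big)\dd l .
\end{align*}
Since $g'\ge0$ vanishes on $(-\infty,0]$, the terms with $S$ and $R_l$ are nonpositive by \eqref{eq:bar}, whatever the selection $\chi$. Moreover $|\nabla\gamma(\Theta_l)|\le CM$ for $0\le l\le z$. Hence the right-hand side is at most
\[
-c\int_\Omega g'(z)|\nabla z|^2+CM\int_\Omega|w|\,g(z).
\]
We apply Lemma~\ref{lem:chain} to $\e^{\mu t}\Phi$, and let $g'$ increase to the characteristic function of $(k,\infty)$. Let $\Psi_k$ be the integral over $\Omega$ of \eqref{eq:Phi} with $g(l)=(l-k)^+$. Inequality \eqref{eq:level} follows from
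\[
\int_\Omega|w|z_k\le\|w\|_3\,m_k^{1/2}\|z_k\|_6,
\]
together with \eqref{eq:sob} and Young's inequality.

The first term in \eqref{eq:Phi} is now comparable to $z_k^2$, and the second is nonnegative. This gives the lower bound on $\Psi_k$. For \eqref{eq:Psiup} it remains to estimate $\int_\Omega\chi(-d-k)^+$. Where the integrand is positive we have $\theta\ge0$, hence $z\ge-d$. Therefore $0<-d-k\le z_k$ and $|d|\le d_0$ there.

Foliate $\{|d|\le d_0\}$ by the integral curves of $\nabla d/|\nabla d|^2$, parametrized by $d$. On each curve the integral of $\chi(-d-k)^+$ is at most $\frac12\sup z_k^2$. This supremum is bounded by the integral of $C(z_k^2+z_k|\nabla z_k|)$ along the curve. Integrating over the curves and using the Poincar\'e inequality, we obtain \eqref{eq:Psiup}.
\end{proof}

\section{Bounds for the temperature via De Giorgi iterations}\label{sec:dg}

\noindent We use the iteration in the form given by Stampacchia \cite[Lemme 4.1]{St}. Let $\phi\ge0$ be nonincreasing on $[k,\infty)$, and suppose that
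\[
\phi(l')\le\Big(\frac{B}{l'-l}\Big)^{p}\phi(l)^q\quad\text{for }l'>l\ge k,
\]
where $p>0$ and $q>1$. Then
\begin{equation}\label{eq:stamp}
\phi\big(k+2^{q/(q-1)}B\,\phi(k)^{(q-1)/p}\big)=0 .
\end{equation}
In this section $\tau$ and $M$ are as in Proposition~\ref{prop:level}, and $\overline m_k=\esssup_{(0,\tau)}m_k$. The first bound requires no information on $w$ beyond the energy class.

\begin{lemma}\label{lem:crude}
For every $k\ge k_0$,
\[
\|z\|_{L^\infty(Q_\tau)}\le k+CM\|w\|_{L^4(0,\tau;L^3)}\Big(\int_0^\tau m_k^2\Big)^{1/16}.
\]
\end{lemma}

\begin{proof}
Let $\phi(l)=\int_0^\tau m_l^2$. By \eqref{eq:level} with $\mu=0$, for $l'>l\ge k$,
\[
(l'-l)^2\phi(l')^{3/8}\le\|z_l\|^2_{L^{16/3}(0,\tau;L^{8/3})}\le CM^2\int_0^\tau\|w\|_3^2m_l
\le CM^2\|w\|^2_{L^4(0,\tau;L^3)}\phi(l)^{1/2}.
\]
We apply \eqref{eq:stamp} with $p=16/3$ and $q=4/3$.
\end{proof}

The norm of $w$ in $L^2(0,\tau;L^3)$ controls the level sets with a Gaussian tail.

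\begin{lemma}\label{lem:gauss}
Assume that $M\le2$. For every $h>0$ and every integer $j\ge1$,
\[
\overline m_{k_0+h}\le|\Omega|\Big(\frac{Cj}{h^2}\int_0^\tau\|w\|_3^2\Big)^j .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:level} with $\mu=0$, for $l\ge k_0$ and a.e.\ $t$,
\[
m_{l+h/j}(t)\le\frac{Cj^2}{h^2}\int_0^t\|w(s)\|_3^2\,m_l(s)\dd s .
\]
We iterate this inequality $j$ times, starting from $m_{k_0}\le|\Omega|$. The iterated integral of $\|w\|_3^2$ is at most $(\int_0^\tau\|w\|_3^2)^j/j!$, and $j!\ge(j/\e)^j$.
\end{proof}

If $w$ does not concentrate in time, the tail can be cut off.

\begin{lemma}\label{lem:morrey}
Assume that $\|z\|_{L^\infty(Q_\tau)}\le d_0$, and that $\int_I\|w\|_3^2\le B^2|I|^{1/4}$ for every interval $I\subset(0,\tau)$. Then, for every $k\ge k_0$,
\[
\|z\|_{L^\infty(Q_\tau)}\le k+CB\,\overline m_k^{\,1/24}.
\]
\end{lemma}

\begin{proof}
Let $l\ge k$ with $\overline m_l>0$. We have $\|z_l\|_2\le\overline m_l^{\,1/3}\|z_l\|_6$, so \eqref{eq:Psiup} gives $\Psi_l\le C\overline m_l^{\,1/3}\|\nabla z_l\|_2^2$. Choose $\mu=c'\,\overline m_l^{\,-1/3}$ in \eqref{eq:level}, with $c'$ so small that $\mu\Psi_l$ is absorbed by the left-hand side. Splitting $(0,t)$ into intervals of length at most $1/\mu$, we obtain
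\[
\|z_l(t)\|_2^2\le C\overline m_l\int_0^t\e^{-\mu(t-s)}\|w\|_3^2\dd s\le CB^2\overline m_l\,\mu^{-1/4}\le CB^2\overline m_l^{\,13/12}.
\]
Thus $(l'-l)^2\overline m_{l'}\le CB^2\overline m_l^{\,13/12}$ for $l'>l$, which is also true when $\overline m_l=0$. We apply \eqref{eq:stamp} with $p=2$ and $q=13/12$.
\end{proof}

\section{A priori estimates for the velocity}\label{sec:vel}

\noindent We now assume that the temperatures are close, and deduce that the velocities are close.

\subsection{The standing assumption}
A positive function $\delta\in C^1([0,T])$ is called a \emph{gauge} if $\Lambda:=\delta'/\delta$ is nonincreasing and
\begin{equation}\label{eq:gauge}
\Lambda\ge1,\qquad\Lambda^2\delta\le1,\qquad\delta(T)\le\delta_*,\qquad\eps\le\delta(0)/\Lambda(0).
\end{equation}
Here $\delta_*\in(0,d_0]$ is a small constant of the same nature as $c$. It is fixed so that the geometric constructions below, and those of Appendix~\ref{sec:app}, are possible. A gauge satisfies
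\begin{equation}\label{eq:gauge2}
\delta'\le\delta^{1/2},\qquad\eps\le\frac{\delta(t)}{\Lambda(t)},\qquad
\int_0^t\delta\le\frac{\delta(t)}{\Lambda(t)},\qquad\int_0^t\delta^2\le\frac{\delta(t)^2}{\Lambda(t)} .
\end{equation}
The constants $C$ and $c$ will not depend on the gauge. Throughout this section we assume that, for some $\tau\in(0,T]$,
\begin{equation}\label{eq:boot}
|z(x,t)|\le\delta(t)\qquad\text{a.e.\ in }Q_\tau .
\end{equation}

Let $\rho(\cdot,t)$ be the signed distance to $\de D(t)$, positive in $D(t)$. It is smooth on a set $\{|\rho|<\rho_0\}$. In $\Omega$ it has the sign of $d$, and $|d|\ge c|\rho|$ by \eqref{eq:dist}. In view of \eqref{eq:z}, there is a constant $K\ge1$ such that, with $\sigma(t)=K\delta(t)$,
\begin{equation}\label{eq:sandwich}
\theta\ge2\delta\ \text{ a.e.\ on }\{\rho>\sigma/2\},\qquad
\theta\le-2\delta\ \text{ a.e.\ on }\{\rho<-\sigma\}\cap Q_\tau ,
\end{equation}
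for $t<\tau$. We require that $2K\delta_*<\rho_0$, and we set $O(t)=\{\rho(\cdot,t)>\sigma(t)\}$.

Since $\eta\le\delta$, the identity \eqref{eq:mom} holds for every divergence-free $\varphi$ such that
\begin{equation}\label{eq:test}
\begin{gathered}
\varphi\in L^2(0,\tau;W^{1,3}(\R^N)),\qquad\de_t\varphi\in L^2(0,\tau;L^{3/2}(\R^N)),\\
\varphi(t)=0\ \text{outside }O(t),\qquad\varphi(\tau)=0,
\end{gathered}
\end{equation}
with $\varphi$ extended by zero for $t>\tau$. Indeed, cutting off near $t=\tau$, reflecting evenly at $t=0$ and mollifying produces test functions that are admissible by \eqref{eq:sandwich}. They converge in the norms of \eqref{eq:test}, and therefore in $C([0,\tau];L^2)$. This is enough because $u\in L^4(0,T;L^3)$.

For $\varphi\in H^1_0(\Omega)$ define the time-dependent norm
\[
\|\varphi\|_*^2=\|\nabla\varphi\|_2^2+\sigma^{-2}\int_{\{\rho<-\sigma\}}|\varphi|^2 .
\]
On a normal segment from $\rho=-2\sigma$ to $\rho=\sigma$, the function $|\varphi|^2$ is bounded by
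\[
C\sigma\int_{-2\sigma}^{\sigma}|\nabla\varphi|^2\dd\rho+C\sigma^{-1}\int_{-2\sigma}^{-\sigma}|\varphi|^2\dd\rho .
\]
Consequently,
\begin{equation}\label{eq:trace}
\|\varphi\|_{L^2(\de D)}+\|\varphi\|_{L^2(\de O)}+\|\varphi\|_{L^3(\Omega\setminus O)}\le C\delta^{1/2}\|\varphi\|_*,\qquad
\|\varphi\|_{L^2(\Omega\setminus O)}\le C\delta\|\varphi\|_* .
\end{equation}
The $L^3$ bound follows by interpolating between the last bound and \eqref{eq:sob}.

\subsection{The energy estimate (I)}
For an interval $I\subset(0,\tau)$, let
\[
E(I)=\esssup_I\|w\|_2^2+\int_I\|w\|_*^2 .
\]

\begin{lemma}\label{lem:energy}
For $s=0$ we have
\begin{equation}\label{eq:rel}
E((s,\tau))\le C\Big(\|w(s)\|_2^2+\delta(\tau)^2+\int_s^\tau\delta\Big).
\end{equation}
In particular, $E((0,\tau))\le C\delta(\tau)/\Lambda(\tau)$. Under the strong energy inequality, \eqref{eq:rel} also holds for a.e.\ $s\in(0,\tau)$.
\end{lemma}

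\begin{proof}
Since $U$ is not an admissible test function, we move it into $O(t)$. Let $\zeta\in C_c^\infty(-\rho_0,\rho_0)$ be equal to $1$ on $[-\rho_0/2,\rho_0/2]$. Let $X(t)$ be the flow map, at time $\sigma(t)$, of the vector field $\zeta(\rho(\cdot,t))\nabla\rho(\cdot,t)$. It maps $D(t)$ onto $O(t)$. The Piola transform of a field $\varphi$ by a diffeomorphism $X$ is defined by
\begin{equation}\label{eq:piola}
(\mathcal P_X\varphi)\circ X=(\det DX)^{-1}DX\,\varphi ,
\end{equation}
and it preserves divergence-free fields. Set $W=\mathcal P_{X(t)}U$. This field vanishes outside $O(t)$ and is Lipschitz in $(x,t)$, uniformly in the gauge.

In $O(t)$, the difference $W-U$ is a smooth function of $(x,t,\sigma)$ that vanishes for $\sigma=0$. Hence $|W-U|+|\nabla(W-U)|\le C\delta$ and $|\de_t(W-U)|\le C(\delta+\delta')$ there. The strip $D\setminus O$ has measure at most $C\delta$, and $|U|\le C\delta$ in it. By \eqref{eq:gauge2},
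\begin{equation}\label{eq:WU}
\|W-U\|_\infty\le C\delta,\qquad\|W-U\|_*+\|\de_t(W-U)\|_2\le C\delta^{1/2}.
\end{equation}

Let $v=u-W$. We test \eqref{eq:mom} with $W$ times a cut-off function of time, and subtract the result from \eqref{eq:en}. On $\{\rho<-\sigma\}\cap\Omega$ we have $v=u$ and $\theta<-\eta$, and also $\eta\le\sigma$. Using $((u\cdot\nabla)W,W)=0$, we find for a.e.\ $t\in(s,\tau)$ that
\begin{equation}\label{eq:rel2}
\frac12\|v(t)\|_2^2+c\int_s^t\|v\|_*^2\le\frac12\|v(s)\|_2^2-\int_s^t\big(((v\cdot\nabla)W,v)+\mathcal R\big),
\end{equation}
where
\[
\mathcal R=(\de_tW+(W\cdot\nabla)W-f(\theta),v)+\nu(\nabla W,\nabla v).
\]
By \eqref{eq:WU}, replacing $W$ by $U$ changes $\mathcal R$ by at most $C\delta^{1/2}\|v\|_*$. After this replacement, the equation for $U$ and an integration by parts in $D$ turn $\mathcal R$ into
\[
\int_{\de D}(\nu\de_{\nn}U-P\nn)\cdot v+\int_D(f(\Theta)-f(\theta))\cdot v-\int_{\Omega\setminus D}f(\theta)\cdot v .
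\]
Here $\nn$ is the outer normal. From \eqref{eq:trace} and $|\theta-\Theta|\le C\delta$ we conclude that $|\mathcal R|\le C\delta^{1/2}\|v\|_*$. The other term in \eqref{eq:rel2} is bounded by $C\|v\|_2^2$. Young's inequality, the Gronwall lemma and \eqref{eq:WU} give \eqref{eq:rel}. The bound on $E((0,\tau))$ follows from \eqref{eq:gauge} and \eqref{eq:gauge2}.
\end{proof}

\subsection{The duality estimate (II)}

\begin{lemma}\label{lem:dual}
We have
\begin{equation}\label{eq:dual}
\int_0^\tau\|w\|_3^2\le\frac{C\delta(\tau)^2}{\Lambda(\tau)} .
\end{equation}
\end{lemma}

\begin{proof}
Introduce $F(t)=\|w\|_3^2+\delta^{1/2}\|w\|_*+\delta$. By \eqref{eq:sob}, for every interval $I\subset(0,\tau)$,
\begin{equation}\label{eq:F}
\|F\|_{L^2(I)}\le C\big(E(I)+\delta(\tau)^{1/2}E(I)^{1/2}+\|\delta\|_{L^2(I)}\big).
\end{equation}
Lemma~\ref{lem:energy} and \eqref{eq:gauge2} give $\|F\|_{L^2(0,\tau)}\le C\delta(\tau)\Lambda(\tau)^{-1/2}$. Since $\|w\|_{L^3(\Omega\setminus O)}\le CF$ by \eqref{eq:trace}, it remains to estimate $w$ in $O(t)$.

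Let $G$ have norm $1$ in $L^2(0,\tau;L^{3/2})$, and consider the backward problem
\begin{equation}\label{eq:adj}
\begin{cases}
-\de_t\psi-\nu\Delta\psi-(\nabla\psi+\nabla\psi^{\mathsf T})U+\nabla\pi=G,\quad\dive\psi=0&\text{in }O(t),\\
\psi=0\ \text{ on }\de O(t),\qquad\psi(\tau)=0 .
\end{cases}
\end{equation}
We normalize $\pi$ to have mean zero on each component of $O(t)$, and set
\[
\Pi(t)=\|\de_t\psi\|_{L^{3/2}(O(t))}+\|\psi\|_{W^{2,3/2}(O(t))}+\|\nabla\pi\|_{L^{3/2}(O(t))}.
\]
By Lemma~\ref{lem:stokes}, there is a solution with $\|\Pi\|_{L^2(0,\tau)}+\|\psi(0)\|_2\le C$. The sets $O(t)$ are uniformly smooth, so the Sobolev and trace inequalities give
\begin{equation}\label{eq:psitr}
\|\psi\|_{W^{1,3}(O)}+\|\nabla\psi\|_{L^2(\de O)}+\|\pi\|_{L^2(\de O)}\le C\Pi .
\end{equation}

The extension of $\psi$ by zero satisfies \eqref{eq:test}. We use it as a test function in the equations for $u$ and for $U$, and take the difference. We then multiply \eqref{eq:adj} by $w$ and integrate by parts in $O(t)$. Since $u\otimes u-U\otimes U=w\otimes w+w\otimes U+U\otimes w$, the sum of the two identities is
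\begin{align*}
\int_0^\tau\!\!\int_OG\cdot w={}&(w(0),\psi(0))+\int_0^\tau\!\!\int_O\big(w\otimes w:\nabla\psi+(f(\theta)-f(\Theta))\cdot\psi\big)\\
&-\int_0^\tau\!\!\int_{\de O}(\nu\de_{\nn}\psi-\pi\nn)\cdot w .
\end{align*}
By \eqref{eq:trace} and \eqref{eq:psitr},
\begin{equation}\label{eq:pair}
\Big|\int_0^\tau\!\!\int_OG\cdot w\Big|\le\eps\|\psi(0)\|_2+C\int_0^\tau F\,\Pi .
\end{equation}
The right-hand side is at most $C\delta(\tau)\Lambda(\tau)^{-1/2}$. Taking the supremum over $G$ completes the proof.
\end{proof}

\subsection{Short time intervals (III)}
The next lemma is needed only in Section~\ref{sec:lip}.

\begin{lemma}\label{lem:short}
Assume in addition the strong energy inequality. Then, for every interval $I\subset(0,\tau)$,
\[
\int_I\|w\|_3^2\le C\delta(\tau)^2|I|^{1/4}.
\]
\end{lemma}

\begin{proof}
Assumption \eqref{eq:boot} persists when $\tau$ is decreased, and $\delta$ is increasing. We may therefore suppose that $I=(\tau-\ell,\tau)$. By \eqref{eq:dual} we may also suppose that $\ell\le1$. We write $\bar\delta=\delta(\tau)$ and $I_r=(\tau-r,\tau)\cap(0,\tau)$.

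We first show that
\begin{equation}\label{eq:locE}
E(I_r)\le C\bar\delta\,r\qquad\text{for }r\ge\bar\delta^{1/2}.
\end{equation}
If $\tau\le2r$, this is \eqref{eq:rel} with $s=0$. Otherwise, by \eqref{eq:dual}, there is an $s\in(\tau-2r,\tau-r)$ for which \eqref{eq:rel} holds and $\|w(s)\|_2^2\le C\bar\delta^2/r\le C\bar\delta r$. This proves \eqref{eq:locE}.

If $\ell\le\bar\delta^2$, then \eqref{eq:locE} with $r=\bar\delta^{1/2}$ gives
\[
\int_I\|w\|_3^2\le C\ell^{1/2}E(I)\le C\ell^{1/2}\bar\delta^{3/2}\le C\ell^{1/4}\bar\delta^2 .
\]

Now let $\bar\delta^2<\ell\le1$, and set $r=\ell^{1/4}$, so that $r\ge\ell$ and $r\ge\bar\delta^{1/2}$. By \eqref{eq:F} and \eqref{eq:locE},
\begin{equation}\label{eq:Floc}
\|F\|_{L^2(I_{2r})}\le C\bar\delta\,\ell^{1/8}.
\end{equation}
This bounds $w$ in $\Omega\setminus O$ as required. To bound it in $O$, take $G$ in \eqref{eq:adj} of norm $1$ and vanishing for $t\notin I$. Lemma~\ref{lem:stokes} gives $\sup_t\|\psi(t)\|_2\le C\ell^{1/4}$.

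Let $\vartheta(t)$ be equal to $1$ for $t\le\tau-2r$ and to $0$ for $t\ge\tau-r$, with $|\vartheta'|\le C/r$. Then $\vartheta G=0$, so $(\vartheta\psi,\vartheta\pi)$ solves \eqref{eq:adj} with right-hand side $-\vartheta'\psi$. Lemma~\ref{lem:stokes} now gives
\[
\|\Pi\|_{L^2((0,\tau)\setminus I_{2r})}\le Cr^{-1/2}\ell^{1/4}=C\ell^{1/8}.
\]
We split the integral in \eqref{eq:pair} into $I_{2r}$ and its complement. Using \eqref{eq:Floc} on the first set and $\|F\|_{L^2(0,\tau)}\le C\bar\delta$ on the second, we obtain
\[
\Big|\int_I\int_OG\cdot w\Big|\le C\eps\ell^{1/4}+C\bar\delta\,\ell^{1/8}\le C\bar\delta\,\ell^{1/8}.
\]
The lemma follows by taking the supremum over $G$.
\end{proof}

\section{Weak--strong uniqueness}\label{sec:uniq}

\noindent The main result of this section uses the energy inequality only from the initial time.

\begin{theorem}\label{thm:uniq}
Let $N\in\{2,3\}$, and let $(U,P,\Theta)$ be a classical solution on $[0,T]$. There are constants $C,\eps_0,\alpha>0$ such that every weak solution satisfying \eqref{eq:eps} with $\eps\le\eps_0$ obeys
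\begin{equation}\label{eq:holder}
\|\theta-\Theta\|_{L^\infty(Q)}+\|u-U\|^2_{L^\infty(0,T;L^2)}+\|\nabla(u-U)\|^2_{L^2(Q)}\le C\eps^\alpha .
\end{equation}
In particular, if $\eta=0$, $\theta_0=\Theta(0)$ and $u_0=U(0)$, then
\[
u=U,\qquad\theta=\Theta,\qquad\chi=\mathbf 1_{\{\Theta>0\}}\qquad\text{a.e.\ in }Q .
\]
\end{theorem}

\begin{remark}
Thus a weak solution cannot form a mushy zone or nucleate a new piece of solid before the classical solution breaks down. The theorem makes no assertion after that time. It also does not cover interfaces that meet the wall, or the one-phase case $\Theta^-\equiv0$.
\end{remark}

\subsection{A continuation argument}

\begin{lemma}\label{lem:cont}
Let $\delta$ be a gauge with $k_0\le\delta(0)/2$. Suppose that, for every $\tau\in(0,T]$, assumption \eqref{eq:boot} implies
\begin{equation}\label{eq:improve}
\|z\|_{L^\infty(Q_\tau)}\le\delta(\tau)/2 .
\end{equation}
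Then \eqref{eq:boot} holds with $\tau=T$.
\end{lemma}

\begin{proof}
Let $\tau\in[0,T]$ be the largest time for which \eqref{eq:boot} holds, and suppose that $\tau<T$. Take $k=\delta(\tau)/2\ge k_0$. Then $m_k=0$ a.e.\ in $(0,\tau)$. Lemma~\ref{lem:crude} on $Q_{\tau+h}$ gives
\[
\|z\|_{L^\infty(Q_{\tau+h})}\le\delta(\tau)/2+C'h^{1/16},
\]
where $C'$ depends on the weak solution but not on $h$. For small $h$ the right-hand side is at most $\delta(\tau)$. Since $\delta$ is increasing, this contradicts the maximality of $\tau$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:uniq}}
Let $\lambda\ge1$ be a constant to be chosen, and set
\[
\delta(t)=\eps^{\frac12\e^{-\lambda t}},\qquad\text{so that}\qquad\Lambda(t)=\lambda\log\frac1{\delta(t)} .
\]
If $\eps$ is small in terms of $\lambda$, then $\delta$ is a gauge, and $k_0\le\delta(0)/8$ by \eqref{eq:k0}.

Assume \eqref{eq:boot} and write $\bar\delta=\delta(\tau)$. We apply Lemma~\ref{lem:gauss} with $h=\bar\delta/4$ and $j=\lceil16\log(1/\bar\delta)\rceil$. By \eqref{eq:dual},
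\[
\frac{Cj}{h^2}\int_0^\tau\|w\|_3^2\le\frac{C_1}{\lambda},
\]
where $C_1$ does not depend on $\lambda$, $\eps$ or $\tau$. We fix $\lambda=\max\{1,\e C_1\}$ and obtain
\[
\overline m_{k_0+h}\le|\Omega|\e^{-j}\le|\Omega|\bar\delta^{16}.
\]
Lemma~\ref{lem:energy} gives $\|w\|_{L^4(0,\tau;L^3)}\le C$. Hence Lemma~\ref{lem:crude}, with $k=k_0+h$, yields
\[
\|z\|_{L^\infty(Q_\tau)}\le\frac{\bar\delta}8+\frac{\bar\delta}4+C\bar\delta^2\le\frac{\bar\delta}2,
\]
provided that $\eps_0$ is small. This is \eqref{eq:improve}.

By Lemma~\ref{lem:cont}, $|z|\le\delta(T)$ a.e.\ in $Q$. Estimate \eqref{eq:holder}, with $\alpha=\frac12\e^{-\lambda T}$, now follows from \eqref{eq:z} and Lemma~\ref{lem:energy}.

If $\eta=0$ and the data agree, then \eqref{eq:eps} holds for every $\eps>0$, so $\theta=\Theta$ and $u=U$. Finally, $\chi\in H(\Theta)$ and $\Theta\ne0$ a.e., which determines $\chi$. \qed

\section{Lipschitz stability}\label{sec:lip}

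\noindent Under the strong energy inequality, the exponent of $\eps$ in \eqref{eq:holder} can be taken equal to one.

\begin{theorem}\label{thm:lip}
Let $N\in\{2,3\}$, and let $(U,P,\Theta)$ be a classical solution on $[0,T]$. There are constants $C,\eps_0>0$ with the following property. If a weak solution satisfies the strong energy inequality, and \eqref{eq:eps} holds with $\eps\le\eps_0$, then
\begin{align}
\|\theta-\Theta\|_{L^\infty(Q)}+\|u-U\|_{L^2(0,T;L^3)}&\le C\eps,\label{eq:lip1}\\
\|u-U\|_{L^\infty(0,T;L^2)}+\|\nabla(u-U)\|_{L^2(Q)}&\le C\eps^{1/2}.\label{eq:lip2}
\end{align}
Moreover, $\chi=\mathbf 1_{\{\Theta>0\}}$ a.e.\ on the set $\{(x,t)\in Q:\dist(x,\Gamma(t))>C\eps\}$.
\end{theorem}

\begin{proof}
Let $\Lambda\ge1$ be a constant to be chosen, and set $\delta(t)=\Lambda\eps\,\e^{\Lambda t}$. This is a gauge if $\eps$ is small in terms of $\Lambda$. By \eqref{eq:k0}, $k_0\le C\delta(0)/\Lambda$.

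Assume \eqref{eq:boot} and write $\bar\delta=\delta(\tau)$. Lemma~\ref{lem:gauss} with $j=1$ and $h=\bar\delta/4$, combined with \eqref{eq:dual}, gives $\overline m_{k_0+h}\le C/\Lambda$. By Lemma~\ref{lem:short}, the hypothesis of Lemma~\ref{lem:morrey} holds with $B=C\bar\delta$. Therefore
\[
\|z\|_{L^\infty(Q_\tau)}\le\Big(\frac C\Lambda+\frac14+\frac C{\Lambda^{1/24}}\Big)\bar\delta ,
\]
with $C$ independent of $\Lambda$. We fix $\Lambda$ so large that the bracket is at most $1/2$ and $k_0\le\delta(0)/2$. Lemma~\ref{lem:cont} then shows that $|z|\le C\eps$ a.e.\ in $Q$.

Estimates \eqref{eq:lip1} and \eqref{eq:lip2} follow from \eqref{eq:z} and from Lemmas~\ref{lem:energy} and~\ref{lem:dual}. Finally, $\theta=a(d+z)$ has the sign of $d$ wherever $|d|>C\eps$. Together with \eqref{eq:dist}, this gives the last assertion.
\end{proof}

\subsection{The enthalpy--porosity approximation}
Let $\eta>0$, and let $A\ge0$ be a bounded measurable function such that
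\begin{equation}\label{eq:A}
A=0\ \text{ on }\{\theta>\eta\},\qquad A\ge\eta^{-2}\ \text{ on }\{\theta<-\eta\}.
\end{equation}
The coefficient in \eqref{eq:pen} is an example, and so is $A=\eta^{-2}(1-\chi)$.

By a \emph{Leray--Hopf solution of the penalized problem} we mean a triplet $(u,\theta,\chi)$ that has the regularity in Definition~\ref{def:weak} and satisfies condition (i) there. In addition, it solves the momentum equation in \eqref{eq:pen} weakly in all of $\Omega$, with initial value $u_0$. It also satisfies the corresponding energy inequality, with dissipation $\nu\|\nabla u\|_2^2+(Au,u)$, from $s=0$ and from a.e.\ $s>0$.

\begin{corollary}\label{cor:pen}
Let $(U,P,\Theta)$ be a classical solution on $[0,T]$, and let $0<\eta\le\eps_0$. Every Leray--Hopf solution of the penalized problem with the same data, and with $A$ as in \eqref{eq:A}, satisfies
\[
\|\theta-\Theta\|_{L^\infty(Q)}+\|u-U\|_{L^2(0,T;L^3)}\le C\eta .
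\]
Its phases agree with those of the classical solution outside the $C\eta$-neighborhood of $\Gamma(t)$.
\end{corollary}

\begin{proof}
By \eqref{eq:A}, such a solution is a weak solution with parameter $\eta$, and it satisfies the strong energy inequality. We apply Theorem~\ref{thm:lip} with $\eps=\eta$.
\end{proof}

\begin{remark}
The order $\eta$ is that of the boundary layer found in \cite{CF} for a fixed obstacle. We therefore do not expect a better rate, but we do not prove a lower bound. Note that no regularity of the penalized solution beyond the energy class is used.
\end{remark}

\appendix

\section{The Stokes system in a moving domain}\label{sec:app}

\noindent We rely on the following case of the maximal regularity theorem of Giga and Sohr \cite{GS}. Let $D\subset\R^N$ be a smooth bounded domain and $G\in L^2(0,h;L^{3/2}(D))$. Then the Stokes system with force $G$ and with zero initial and boundary values has a unique solution $(\psi,\nabla\pi)$ such that $\de_t\psi$, $\nabla^2\psi$ and $\nabla\pi$ belong to $L^2(0,h;L^{3/2}(D))$. Their norms are bounded by a constant times the norm of $G$, uniformly for $h\le T$.

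We transfer this estimate to \eqref{eq:adj} by a change of variables, as in \cite{IW}. Since the volume of the liquid is not constant, we use the transform \eqref{eq:piola}. Below, $\|G\|$ is the norm in $L^2(0,\tau;L^{3/2})$ and $\Pi$ is as in the proof of Lemma~\ref{lem:dual}.

\begin{lemma}\label{lem:stokes}
If $\delta_*$ is small enough, then for every gauge, every $\tau\le T$ and every $G\in L^2(0,\tau;L^{3/2})$, problem \eqref{eq:adj} has a unique solution with $\Pi\in L^2(0,\tau)$. It satisfies
\begin{equation}\label{eq:mr}
\|\Pi\|_{L^2(0,\tau)}\le C\|G\| .
\end{equation}
If $G$ vanishes outside a time interval of length $\ell\le T$, then
\begin{equation}\label{eq:mr2}
\sup_{0\le t\le\tau}\|\psi(t)\|_2\le C\ell^{1/4}\|G\| .
\end{equation}
\end{lemma}

\begin{proof}
We begin with \eqref{eq:mr2}, which also implies uniqueness. If $\Pi\in L^2(0,\tau)$, then the extension of $\psi$ by zero satisfies \eqref{eq:test}, and we may multiply \eqref{eq:adj} by $\psi$. This gives
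\[
-\frac12\frac{\mathrm d}{\mathrm dt}\|\psi\|_2^2+\nu\|\nabla\psi\|_2^2\le C\|\psi\|_2\|\nabla\psi\|_2+\|G\|_{3/2}\|\psi\|_3 .
\]
By the Gronwall lemma and H\"older's inequality in time,
\[
\sup_t\|\psi\|_2^2+\int_0^\tau\|\nabla\psi\|_2^2\le C\ell^{1/4}\|G\|\,\|\psi\|_{L^4(0,\tau;L^3)} ,
\]
and \eqref{eq:mr2} follows from \eqref{eq:sob}.

Next we prove existence on short intervals. Let $\zeta$ and $X(t)$ be as in the proof of Lemma~\ref{lem:energy}, and fix $t_0\in[0,T]$. The flow of the time-dependent field $-\zeta(\rho)\de_t\rho\,\nabla\rho$, from time $t_0$ to time $t$, maps $D(t_0)$ onto $D(t)$. Composing it with $X(t)$, we obtain diffeomorphisms $Y(t)\colon D(t_0)\to O(t)$. Since $\delta'\le1$, they satisfy
\[
\|Y(t)-\mathrm{id}\|_{C^3}\le C(|t-t_0|+\delta_*),\qquad\|\de_tY(t)\|_{C^2}\le C .
\]
Let $J$ be a subinterval of $(t_0-h,t_0+h)\cap(0,T)$. We write $\psi=\mathcal P_Y\tilde\psi$, $G=\mathcal P_Y\tilde G$ and $\pi=\tilde\pi\circ Y^{-1}$. On $J$, problem \eqref{eq:adj} with zero final value becomes
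\[
-\de_t\tilde\psi-\nu\Delta\tilde\psi+\nabla\tilde\pi=\tilde G+\mathcal E(\tilde\psi,\tilde\pi),\qquad\dive\tilde\psi=0\qquad\text{in }D(t_0),
\]
with zero boundary and final values. The operator $\mathcal E$ is linear, and
\[
|\mathcal E(\tilde\psi,\tilde\pi)|\le C(h+\delta_*)\big(|\nabla^2\tilde\psi|+|\nabla\tilde\pi|\big)+C\big(|\nabla\tilde\psi|+|\tilde\psi|\big).
\]
Since the final value is zero, $\|\tilde\psi\|_{L^2(J;L^{3/2})}\le2h\|\de_t\tilde\psi\|_{L^2(J;L^{3/2})}$. By interpolation,
\[
\|\tilde\psi\|_{L^2(J;W^{1,3/2})}\le Ch^{1/2}\big(\|\de_t\tilde\psi\|_{L^2(J;L^{3/2})}+\|\tilde\psi\|_{L^2(J;W^{2,3/2})}\big).
\]
We apply the result of \cite{GS} on each component of $D(t_0)$, with time reversed. If $h$ and $\delta_*$ are small, depending on $t_0$, a Neumann series gives a solution on $J$ that satisfies \eqref{eq:mr}. Covering $[0,T]$ by finitely many such neighborhoods, we find $h,\delta_*,C$ for which this holds on every interval of length at most $2h$.

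Finally, suppose that $\tau>2h$. Solve the problem on $(\tau-2h,\tau)$, and multiply the solution by a function $\vartheta(t)$ equal to $1$ on $[\tau-h,\tau]$ and to $0$ near $\tau-2h$. The product, extended by zero, solves \eqref{eq:adj} with right-hand side $\vartheta G-\vartheta'\psi$. The remaining force $(1-\vartheta)G+\vartheta'\psi$ vanishes for $t>\tau-h$ and has norm at most $C\|G\|$. We repeat the construction for this force, with $\tau-h$ in place of $\tau$. After at most $T/h$ steps the remaining interval has length at most $2h$, and no cut-off is needed. The sum of the solutions so obtained solves \eqref{eq:adj} and satisfies \eqref{eq:mr}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} H.~W. Alt and S. Luckhaus, \emph{Quasilinear elliptic-parabolic differential equations}, Math. Z. \textbf{183} (1983), 311--341.

\bibitem{ABF} P. Angot, C.-H. Bruneau, and P. Fabrie, \emph{A penalization method to take into account obstacles in incompressible viscous flows}, Numer. Math. \textbf{81} (1999), 497--520.

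\bibitem{BCD} V. Barbu, I. Ciotir, and I. Danaila, \emph{Existence and uniqueness of solution to the two-phase Stefan problem with convection}, Appl. Math. Optim. \textbf{84} (2021).

\bibitem{BD} B.~V. Bazali\u{\i} and S.~P. Degtyarev, \emph{On classical solvability of the multidimensional Stefan problem for convective motion of a viscous incompressible fluid}, Mat. Sb. \textbf{132(174)} (1987), 3--19.

\bibitem{BVR} A.~D. Brent, V.~R. Voller, and K.~J. Reid, \emph{Enthalpy-porosity technique for modeling convection-diffusion phase change: application to the melting of a pure metal}, Numer. Heat Transfer \textbf{13} (1988), 297--318.

\bibitem{CDK1} J.~R. Cannon, E. DiBenedetto, and G.~H. Knightly, \emph{The steady state Stefan problem with convection}, Arch. Rational Mech. Anal. \textbf{73} (1980), 79--97.

\bibitem{CDK2} J.~R. Cannon, E. DiBenedetto, and G.~H. Knightly, \emph{The bidimensional Stefan problem with convection: the time dependent case}, Comm. Partial Differential Equations \textbf{8} (1983), 1549--1604.

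\bibitem{CF} G. Carbou and P. Fabrie, \emph{Boundary layer for a penalization method for viscous incompressible flow}, Adv. Differential Equations \textbf{8} (2003), 1453--1480.

\bibitem{Ca} J. Carrillo, \emph{Entropy solutions for nonlinear degenerate problems}, Arch. Ration. Mech. Anal. \textbf{147} (1999), 269--361.

\bibitem{CNM} N.~V. Chemetov, \v{S}. Ne\v{c}asov\'a, and B. Muha, \emph{Weak-strong uniqueness for fluid-rigid body interaction problem with slip boundary condition}, J. Math. Phys. \textbf{60} (2019), 011505.

\bibitem{CFTT} M. Coti Zelati, M. Fr\'emond, R. Temam, and J. Tribbia, \emph{The equations of the atmosphere with humidity and saturation: uniqueness and physical bounds}, Phys. D \textbf{264} (2013), 49--65.

\bibitem{CHKTZ} M. Coti Zelati, A. Huang, I. Kukavica, R. Temam, and M. Ziane, \emph{The primitive equations of the atmosphere in presence of vapour saturation}, Nonlinearity \textbf{28} (2015), 625--668; arXiv:1406.3165.

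\bibitem{DF} E. DiBenedetto and A. Friedman, \emph{Conduction-convection problems with change of phase}, J. Differential Equations \textbf{62} (1986), 129--185.

\bibitem{DO} E. DiBenedetto and M. O'Leary, \emph{Three-dimensional conduction-convection problems with change of phase}, Arch. Rational Mech. Anal. \textbf{123} (1993), 99--116.

\bibitem{FH} J. Fischer and S. Hensel, \emph{Weak--strong uniqueness for the Navier--Stokes equation for two fluids with surface tension}, Arch. Ration. Mech. Anal. \textbf{236} (2020), 967--1087.

\bibitem{FK} T. Fukao and N. Kenmochi, \emph{Stefan problems with convection governed by Navier--Stokes equations}, Adv. Math. Sci. Appl. \textbf{15} (2005), 29--48.

\bibitem{GS} Y. Giga and H. Sohr, \emph{Abstract $L^p$ estimates for the Cauchy problem with applications to the Navier--Stokes equations in exterior domains}, J. Funct. Anal. \textbf{102} (1991), 72--94.

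\bibitem{GKN} M. Gokieli, N. Kenmochi, and M. Niezg\'odka, \emph{Variational and quasi-variational inequalities of Navier--Stokes type with velocity constraints}, arXiv:1810.05437.

\bibitem{HCFBV} E.~W. Hester, L.-A. Couston, B. Favier, K.~J. Burns, and G.~M. Vasil, \emph{Improved phase-field models of melting and dissolution in multi-component flows}, Proc. R. Soc. A \textbf{476} (2020), 20200508.

\bibitem{IW} A. Inoue and M. Wakimoto, \emph{On existence of solutions of the Navier--Stokes equation in a time dependent domain}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{24} (1977), 303--319.

\bibitem{KT} Y. Kusaka and A. Tani, \emph{On the classical solvability of the Stefan problem in a viscous incompressible fluid flow}, SIAM J. Math. Anal. \textbf{30} (1999), 584--602.

\bibitem{OL} M. O'Leary, \emph{Analysis of the mushy region in conduction-convection problems with change of phase}, Electron. J. Differential Equations \textbf{1997}, no.~4, 1--14.

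\bibitem{PV} F. Paiano and B. Velichkov, \emph{Energy dissipation and free boundary stability of the Stefan problem}, arXiv:2610.06267.

\bibitem{Se} J. Serrin, \emph{The initial value problem for the Navier--Stokes equations}, in Nonlinear Problems, Univ. Wisconsin Press, Madison, 1963, 69--98.

\bibitem{St} G. Stampacchia, \emph{Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus}, Ann. Inst. Fourier \textbf{15} (1965), 189--258.

\bibitem{VP} V.~R. Voller and C. Prakash, \emph{A fixed grid numerical modelling methodology for convection-diffusion mushy region phase-change problems}, Int. J. Heat Mass Transfer \textbf{30} (1987), 1709--1719.

\bibitem{Yu} V.~I. Yudovich, \emph{Non-stationary flows of an ideal incompressible fluid}, Zh. Vychisl. Mat. Mat. Fiz. \textbf{3} (1963), 1032--1066.

\end{thebibliography}

\end{document}
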